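# Exact tricritical line and running quartic coupling for the quantum (2+3)-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle in $\mathbb R^N$, confined by a quartic potential and subject to matrix and rank-three tensor disorder. Truncated renormalization group flows for this model develop finite-scale singularities, which have been read as evidence for a first-order transition. Starting from the Schrödinger operator, with no replica ansatz and no truncation, we derive closed equations for the ground state as $N\to\infty$, valid for all couplings. When the tensor disorder $\lambda$ is below a fixed constant, we solve them for every value of the quartic coupling $u$. We find an exact tricritical line $u_t=6\lambda+24\lambda^2/5\pi+O(\lambda^3)$. The quantum phase transition is continuous for $u\ge u_t$ and first order for $u<u_t$. We also obtain the running quartic coupling to all orders, and prove that it has a finite-scale singularity exactly when the transition is first order.

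**Keywords:** quantum spin glass, renormalization group, large $N$ limit, tricritical point, random matrix theory.

## 1 Introduction

In a glassy system at zero temperature, quantum fluctuations compete with the many deep minima of a random landscape. Mean-field theory predicts two ways for this competition to end. With two-body disorder the transition is continuous, with logarithmic corrections [1]. With pure $p$-body disorder, $p\ge3$, replica and Thouless–Anderson–Palmer (TAP) calculations give a first-order transition [2,3]. The quantum $(2+p)$ model contains both kinds of disorder, so it is natural to ask which behavior prevails.

Lahoche, Ousmane Samary and Radpay [4] approached this model with a renormalization group (RG) built on the Wigner spectrum of the matrix disorder. They derived one-loop $\beta$-functions, found finite-scale singularities numerically, and interpreted them as signs of a first-order transition. Later work extended the truncations [5] and proposed a numerical phase diagram that includes broken time-translation symmetry [6]. These studies give no exact threshold, and they do not prove that the singularities reflect a transition of the Hamiltonian.

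On the rigorous side, the ground-state energy of classical spherical models is known [7,8]. For transverse-field Ising glasses, Manai and Warzel proved a Parisi formula [9] and located the transition of a self-overlap-corrected variant [10]. To our knowledge, neither the order of the transition nor its exact location has been established for the quantum $(2+p)$ model.

We treat $p=3$, the main example of [4], at zero temperature, and prove the following.

1. For all couplings, the ground-state energy is given by a solution of explicit closed equations (Theorem 1).
2. For $\lambda\le\lambda_0$, an absolute constant, we determine the energy, the tricritical line and the critical behavior, for all values of the mass and quartic coupling (Theorem 2). For arbitrary $\lambda$, a first-order transition occurs if $u\le c\min(\lambda,\sqrt\lambda)$ (Proposition 2).
3. For $\lambda\le\lambda_0$, the exact running quartic coupling is singular at a finite scale if and only if the transition is first order (Theorem 3).

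Section 2 defines the model. Section 3 proves time-translation invariance of the overlaps, and Section 4 derives the closed equations. Section 5 solves them at weak disorder. Sections 6 and 7 give the phase diagram and the RG flow, and Section 8 concludes. Two appendices contain the proofs of Lemmas 1 and 4.

## 2 The model

**Definition of the model.** On $L^2(\mathbb R^N)$ let

$$H=-\tfrac12\Delta+U(x)+NV(|x|^2/N),\qquad V(r)=\tfrac\mu2r+\tfrac u4r^2,$$

$$U=U_2+U_3=\frac{\sigma}{\sqrt{2N}}\sum_{i,j}J_{ij}x_ix_j+\frac{\sqrt\lambda}{N}\sum_{i,j,k}J_{ijk}x_ix_jx_k .$$

Here $\sigma,\lambda,u>0$, and all the $J$'s are independent standard Gaussians. The covariance is

$$\mathbb E\,U(x)U(y)=N\xi(x\cdot y/N),\qquad \xi(t)=\tfrac12\sigma^2t^2+\lambda t^3,$$

which is the rotation-invariant form used in the averaged action of [4]. Rescaling $x$ replaces $(\sigma,\mu,u,\lambda)$ by $(1,\mu/\sigma,u/\sigma^{3/2},\lambda/\sigma^{5/2})$, so **we set $\sigma=1$**.

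The standard bound on the norm of a Gaussian tensor gives

$$|\nabla U_j(x)|\le L\sqrt N\,(|x|^2/N)^{(j-1)/2},\qquad |U_j(x)|\le LN(|x|^2/N)^{j/2}.\tag{2.1}$$

The random constant $L\ge1$ has moments bounded uniformly in $N$, and $L\le C$ with probability tending to one.

Let $E_0$ be the lowest eigenvalue of $H$ and $e_N(\mu)=\mathbb EE_0/N$. These functions are concave and locally bounded uniformly in $N$, so they have subsequential limits. A first-order transition is a jump of the derivative of the limit.

**Large $N$ Gaussian theory.** With the Wigner density $\rho(p^2)=\sqrt{p^2(4-p^2)}/2\pi$, define for $z\geq0$

$$F(z)=\int_0^4\frac{\rho(p^2)\,dp^2}{z+p^2}=\frac{z+2-\sqrt{z(z+4)}}2,\qquad F_s(z)=s^{-1/2}F(z/\sqrt s).$$

Then $F_s(z)$ is the root $y\le s^{-1/2}$ of $1/y+sy=2\sqrt s+z$. We write $\hat f(\omega)=\int f(\tau)e^{i\omega\tau}d\tau$. Integrals without limits run over $\mathbb R$.

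**The classical landscape.** By [7, Theorem 1] (see also [8]), $N^{-1}\max_{|x|^2=Nq}(-U)$ converges in probability to

$$\mathcal S(q)=\frac q2\inf_\varphi\int_0^1\Big[(1+6\lambda qt)\varphi(t)+\frac1{\varphi(t)}\Big]dt,\tag{2.2}$$

where $\varphi$ ranges over positive, concave, nonincreasing functions.

**Lemma 1.** *Put $s=1+6\lambda q$ and $v=1-1/s$. There are absolute constants $c,C>0$ and a smooth function $d_*$ on $[0,1]$, positive for $v>0$, such that*

$$2\mathcal S'(q)=\sqrt s\,\big(2+d_*(v)\big),\qquad d_*\le Cv^4,\qquad |d_*'|\le C\sqrt{d_*},$$

$$c\lambda v\le6\lambda-2\mathcal S''(q)\le C\lambda v.$$

The proof is in Appendix A.

## 3 Symmetries of the path integral

In Sections 3 and 4, constants may depend on $\mu,u,\lambda$ but not on $N$ or $\beta$, unless stated otherwise. We write $C(L)$ for a polynomial in $L$.

**An infinitesimal bath.** Fix an integer $\beta\ge2$. We select a state by a vanishing perturbation, as one does for a ferromagnet. Let $\Omega_1,\Omega_2,\dots$ enumerate the positive rationals, and set

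$$H^\varepsilon=H+\sum_{j=1}^\nu\Big(-\tfrac12\Delta_{y_j}+\tfrac12\Omega_j^2|y_j|^2+\varepsilon_j\,x\cdot y_j\Big),\qquad \frac{\Omega_j}\nu\le\varepsilon_j\le\frac{2\Omega_j}\nu .$$

Let $\langle\cdot\rangle$ be the $\beta$-periodic Feynman–Kac expectation at fixed disorder. Norms and probabilities refer to $\mathbb E\langle\cdot\rangle$.

Integrating out the $y_j\in\mathbb R^N$ multiplies the weight of a path by $\exp\big(\frac12\iint B(\tau-\tau')\,x(\tau)\cdot x(\tau')\big)$. Here $B=\sum_j\varepsilon_j^2D_j$, and $D_j(\tau)\propto\cosh\Omega_j(\beta/2-\tau)$ is the periodic Green function of $-\partial_\tau^2+\Omega_j^2$. Thus $B\ge0$ and $0\le\hat B\le4/\nu$.

Define

$$R(\tau,\tau')=\frac{x(\tau)\cdot x(\tau')}N,\quad r(\tau)=R(\tau,\tau),\quad m=\frac1\beta\int_0^\beta x\,d\tau,\quad\Lambda=\frac1\beta\int_0^\beta r^2d\tau .$$

For two independent paths in the same disorder, let $R_{12}(\tau,\tau')=x^1(\tau)\cdot x^2(\tau')/N$ and $Q=m^1\cdot m^2/N$.

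**Lemma 2.** *For a real polynomial $f$ of the coordinates and $0\le\tau\le\beta$,*

$$\langle(f(\tau)-f(0))^2\rangle\le\tau\langle|\nabla f|^2\rangle .\tag{3.1}$$

*All moments of $\Lambda$ are bounded uniformly in $N$ and $\beta$, and $\Lambda\le C$ with probability tending to one. For $N\ge64\beta$, $\mathbb E\langle r(0)^4\rangle\le C$.*

*Proof.* By the spectral theorem, $\langle f(\tau)f(0)\rangle$ is convex on $[0,\beta]$. Its slope at $0$ is $-\frac12\langle[f,[H^\varepsilon,f]]\rangle=-\frac12\langle|\nabla f|^2\rangle$. This double-commutator sum rule (compare [11]) gives (3.1).

Let $\mathcal Z(u)$ be the partition function divided by that of the free bath. A Gaussian trial state gives $\mathcal Z(u)\ge e^{-\beta NC(L)}$. By (2.1) and comparison with a harmonic oscillator, $\mathcal Z(u/2)\le e^{\beta NC(L)}$. Hence

$$\langle e^{\beta Nu\Lambda/8}\rangle=\mathcal Z(u/2)/\mathcal Z(u)\le e^{\beta NC(L)},$$

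which proves the claims about $\Lambda$. Finally, (3.1) with $f=r^2$ gives $\langle r^4\rangle\le2\langle\Lambda^2\rangle+32\beta\langle r^3\rangle/N$. The last term can be absorbed when $N\ge64\beta$. ∎

**Lemma 3.** *Given a sequence $N\to\infty$, one can choose $\nu(N)\to\infty$, $\varepsilon(N)$ and a subsequence such that, for all $\tau,\tau'$,*

$$R(\tau,\tau')\to R_\beta(\tau-\tau'),\qquad R_{12}(\tau,\tau')-Q\to0\qquad\text{in }L^3 .$$

*The function $R_\beta$ is deterministic, continuous, even and $\beta$-periodic.*

*Proof.* All overlaps are bounded in $L^4$ by Lemma 2, so convergence in $L^1$ suffices. Constants in this proof may depend on $\beta$.

Freeze the second path and apply (3.1) to $f(x)=x\cdot x^2(\tau')/N$. This shows that $R_{12}$ varies with $\tau$ by $O(N^{-1/2})$ in $L^2$. The same holds for $\tau'$, which proves the second limit.

For the first limit, fix $\nu$ and put $f_j=x\cdot y_j/N$. The function $N^{-1}\ln\operatorname{Tr}e^{-\beta H^\varepsilon}$ is convex in $\varepsilon_j$. Its variance is $O(1/N)$ by the Gaussian Poincaré inequality, and its mean derivative is bounded. These bounds also hold on a slightly larger range of $\varepsilon$. The standard convexity argument [12, Section 3.2] then shows that $\beta^{-1}\int_0^\beta f_j\,d\tau$ concentrates in $L^1$, on average over $\varepsilon$. By (3.1), so does $f_j(0)$.

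Given the path $x$, the variable $y_j(0)$ is Gaussian, and

$$f_j(0)=-\varepsilon_jX_j+O(N^{-1/2}),\qquad X_j=\int_0^\beta D_j(\tau)R(0,\tau)\,d\tau .$$

A diagonal argument gives $\nu(N)\to\infty$ and $\varepsilon(N)$ for which every $X_j$ concentrates.

By the Stone–Weierstrass theorem, the $D_j$ span a dense subspace of the continuous functions symmetric about $\beta/2$. Let $\psi$ be continuous, put $Y=\int_0^{\beta/2}\psi(\tau)R(0,\tau)d\tau$, and let $Y'$ be its time reflection. Then $Y+Y'$ concentrates in $L^2$.

Conditionally on the disorder and on all coordinates at times $0$ and $\beta/2$, the variables $Y$ and $Y'$ are independent and identically distributed. This is reflection positivity. It gives $\operatorname{Cov}(Y,Y')\ge0$, so $2\operatorname{Var}Y\le\operatorname{Var}(Y+Y')\to0$.

Finally, (3.1) gives $\|R(0,\tau)-R(0,\tau')\|_1\le C|\tau-\tau'|^{1/2}$. Hence each $R(0,\tau)$ concentrates, and the means are equicontinuous. We conclude by Arzelà–Ascoli and stationarity. ∎

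Let $\omega_n=2\pi n/\beta$ and $\hat R_n=\int_0^\beta R_\beta e^{i\omega_n\tau}d\tau$. By the spectral theorem, $\mathbb E\langle R(0,\tau)\rangle$ is a positive mixture of functions $\cosh E(\beta/2-\tau)$, with slope $-\frac12$ at $0$. Its square is also a positive mixture of such functions. Passing to the limit gives:

**(P)** $R_\beta$ is nonincreasing on $[0,\beta/2]$. For $n\ge0$, the sequences $\hat R_n$ and $\widehat{(R_\beta^2)}_n$ are nonnegative and nonincreasing. The sequence $\omega_n^2\hat R_n$ is nondecreasing and at most $1$.

**Remark.** *Lemma 3 holds for all couplings. The equilibrium states selected here therefore never break imaginary-time translations. It says nothing about the metastable states discussed in [6].*

## 4 Large $N$ closed equations

For a function $G$, write $P_G(\omega)=\int(1-\cos\omega\tau)\,G(\tau)^2d\tau$.

**Theorem 1.** *Let $\lambda,u>0$, and let $e$ be a subsequential limit of $e_N$. For every $\mu$ there are $q\ge0$, $\delta\ge0$ and an even, nonnegative, integrable function $G$, nonincreasing on $[0,\infty)$, such that, with $s=1+6\lambda q$ and $r=q+G(0)$,*

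$$\boxed{\hat G(\omega)=F_s\big(\delta+\omega^2+3\lambda P_G(\omega)\big),}\tag{4.1}$$

$$\boxed{\mu+ur=a:=2\sqrt s+\delta+3\lambda\!\int\! G^2,}\tag{4.2}$$

$$\boxed{q=0\quad\text{or}\quad\delta=2\mathcal S'(q)-2\sqrt s.}\tag{4.3}$$

*Moreover $r/2$ is a supergradient of $e$ at $\mu$, and $e(\mu)=V(r)+e_0$, where*

$$e_0=-\mathcal S(q)+\tfrac12aG(0)-s\!\int\!G^2-\tfrac52\lambda\!\int\!G^3 .\tag{4.4}$$

The proof constructs $q+G(\tau)$ as a limit of $R_\beta(\tau)$ as $\beta\to\infty$. Thus $q$ is the Edwards–Anderson parameter and $\delta$ is the effective squared mass. These two quantities refer to the state selected by the bath, whereas $e$ refers to $H$ itself. Equations of this type were obtained heuristically for the pure $p$-spin model in [2,3].

*Proof.* Put $q_\beta=\hat R_0/\beta$, $G_\beta=R_\beta-q_\beta$ and $a_\beta=\mu+uR_\beta(0)$.

**Step 1: Ward identities.** Integration by parts in the $n$-th Fourier mode of the path gives

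$$N=\int_0^\beta\!\cos(\omega_n\tau)\,\Big\langle x(\tau)\cdot\big[(\omega_n^2-\hat B_n+\mu+ur(0))\,x(0)+\nabla U(x(0))\big]\Big\rangle d\tau .$$

For any path functional $f$ that is linear in $U$, Gaussian integration by parts in the disorder gives

$$\mathbb E\langle f\rangle=-\int_0^\beta\mathbb E\Big\langle\operatorname{Cov}\big(f(x^1),U(x^1(\tau'))\big)-\operatorname{Cov}\big(f(x^1),U(x^2(\tau'))\big)\Big\rangle d\tau' .\tag{4.5}$$

By Lemma 3, as $N\to\infty$,

$$\tfrac1N\mathbb E\langle x(\tau)\cdot\nabla U(x(0))\rangle=-\int_0^\beta\xi'(R_\beta(\tau'))R_\beta(\tau-\tau')\,d\tau'+\beta\,\mathbb E\langle Q\xi'(Q)\rangle+o(1).$$

The term containing $Q$ does not depend on $\tau$. Hence

$$\frac1{\hat R_n}+\hat R_n=\omega_n^2+a_\beta-3\lambda\widehat{(R_\beta^2)}_n\qquad(n\ne0).\tag{4.6}$$

Equation (4.5) also gives $N^{-1}\mathbb E\langle m\cdot\nabla U(m)\rangle=-\beta q_\beta\xi'(q_\beta)+\beta\,\mathbb E\langle Q\xi'(Q)\rangle+o(1)$. We use this to eliminate $Q$ from the identity for $n=0$:

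$$q_\beta\Big(a_\beta-3\lambda\int_0^\beta G_\beta^2\Big)+\tfrac1N\mathbb E\langle m\cdot\nabla U(m)\rangle=\frac1\beta+o(1).\tag{4.7}$$

**Step 2: the limit $\beta\to\infty$.** By (P), the right side of (4.6) is strictly increasing for $n\ge1$. Subtracting consecutive equations gives $\hat R_n\hat R_{n+1}<1$. Since $\hat R_n\le4\hat R_{n+1}$ by (P), we obtain

$$\hat R_n\le\min(2,\omega_n^{-2})\qquad(n\ne0).\tag{4.8}$$

By Helly's theorem, along a subsequence $q_\beta\to q$, $a_\beta\to a$, and $\hat R_n\to\hat G(\omega)$ whenever $\omega_n\to\omega>0$. The limit $\hat G$ is nonincreasing and $\omega^2\hat G$ is nondecreasing, so $\hat G$ is continuous on $(0,\infty)$.

By (4.8) and dominated convergence, $G_\beta\to G$ pointwise, and the Fourier sums for $G_\beta^2$ and $\int_0^\beta G_\beta^3$ converge to the corresponding integrals. The function $G$ is nonincreasing on $[0,\infty)$ and vanishes at infinity, so $G\ge0$. It is integrable because it is nonnegative and $\hat G$ is bounded.

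Equation (4.6) becomes

$$\frac1{\hat G(\omega)}+s\hat G(\omega)=\omega^2+a-3\lambda\widehat{G^2}(\omega).\tag{4.9}$$

The right side is strictly increasing for $\omega>0$, because a convolution of symmetric decreasing functions is symmetric decreasing. If $\hat G(0)>s^{-1/2}$, the left side would be nonincreasing near $0$. So $\hat G\le s^{-1/2}$. This proves (4.1) and (4.2), with $\delta\ge0$.

**Step 3: the centroid is a classical ground state.** We show that, as $N\to\infty$ and then $\beta\to\infty$,

$$\tfrac1NU(m)\to-\mathcal S(q),\qquad\tfrac1N\,m\cdot\nabla U(m)\to-2q\mathcal S'(q)\qquad\text{in }L^1.\tag{4.10}$$

Both variables are uniformly integrable by (2.1) and Lemma 2. For $q=0$ the claim follows from (2.1), so assume $q>0$. The argument adapts Subag's idea of uniform concentration [13].

For a fixed path, $W(x)=\int_0^\beta[U(x(\tau))-U(m)]d\tau$ is a Gaussian variable. Its variance $\operatorname{Var}_JW$ is a function of the self-overlap $R$. By Lemma 3 and (4.8),

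$$\tfrac1N\operatorname{Var}_JW\to\beta\int_0^\beta[\xi(R_\beta)-\xi(q_\beta)]=\beta\int_0^\beta\big[\tfrac12\xi''(q_\beta)G_\beta^2+\lambda G_\beta^3\big]\le C\beta$$

in probability. So for a large constant $K$, the rotation-invariant set of paths

$$\mathcal A=\Big\{\Lambda\le K,\quad\big||m|^2/N-q_\beta\big|\le1/\beta,\quad\operatorname{Var}_JW\le KN\beta\Big\}$$

has probability tending to one.

Let $\mathbb P_0$ be the path measure with $U$ removed. It is rotation invariant. For a unit vector $\theta$, put

$$Y(\theta)=\ln\int_{\mathcal A}e^{-W(x)}\,\mathbb P_0\big(dx\;\big|\;m/|m|=\theta\big).$$

The law of $Y(\theta)$ does not depend on $\theta$, and $Y(\theta)$ is $\sqrt{KN\beta}$-Lipschitz in the Gaussian couplings. Rotating $\theta$ to $\theta'$ and using (2.1) gives $|Y(\theta)-Y(\theta')|\le CLN\beta|\theta-\theta'|$.

Take a net of mesh $1/\beta$ on the unit sphere with at most $(3\beta)^N$ points. Gaussian concentration and a union bound give

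$$\sup_\theta|Y(\theta)-\mathbb EY|\le CN\sqrt{\beta\ln\beta}$$

with probability tending to one. Therefore, on $\mathcal A$, the Gibbs density of $\theta=m/|m|$ is proportional to

$$\exp\Big(-\beta U(\sqrt{Nq_\beta}\,\theta)+O\big(N\sqrt{\beta\ln\beta}\big)\Big).$$

The cap of radius $1/\beta$ around the minimizer of $U(\sqrt{Nq_\beta}\,\theta)$ has uniform measure at least $(3\beta)^{-N}$. On this cap $U$ is within $CN/\beta$ of its minimum. It follows that $|U(m)/N+\mathcal S(q_\beta)|\le C\sqrt{\ln\beta/\beta}$ with probability tending to one. This proves the first limit in (4.10).

The function $t\mapsto U(tm)/N+\mathcal S(t^2q_\beta)$ is asymptotically nonnegative for each fixed $t$. It tends to zero at $t=1$, and its second derivative is bounded near $t=1$. Its derivative at $t=1$ therefore tends to zero, which is the second limit. Inserting (4.10) in (4.7) proves (4.3).

**Step 4: the energy.** By (4.5), in the same double limit,

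$$\tfrac1N\mathbb E\langle U(x(0))-U(m)\rangle\to-\int\big(\tfrac s2G^2+\lambda G^3\big),$$

$$\tfrac1N\mathbb E\langle x(0)\cdot\nabla U(x(0))-m\cdot\nabla U(m)\rangle\to-\int\big((1+9\lambda q)G^2+3\lambda G^3\big).$$

The coupling to the bath has mean $O(N/\nu)$. The virial theorem and (4.7) then show that the kinetic energy per coordinate tends to $\frac12\big[aG(0)-s\int G^2-3\lambda\int G^3\big]$. Adding the potential energy gives $\mathbb E\langle H\rangle/N\to V(r)+e_0$.

It remains to compare $\langle H\rangle$ with $E_0$. Clearly $\langle H\rangle\ge E_0$. Let $S_x$ be the entropy of the reduced state of the particle. Subadditivity of entropy and the Gibbs variational principle give

$$\langle H\rangle-S_x/\beta\le E_0+\Big|\sum_j\varepsilon_j\langle x\cdot y_j\rangle\Big|,\qquad S_x\le\langle H\rangle+\ln\operatorname{Tr}e^{-H}\le\langle H\rangle+NC(L).$$

Hence $\mathbb E\langle H\rangle/N=e_N+O(1/\beta)+O(1/\nu)$, which proves $e(\mu)=V(r)+e_0$. Using the same reduced state as a trial state at $\mu'$ gives $e(\mu')\le e(\mu)+(\mu'-\mu)r/2$. ∎

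## 5 Scaling and solution at weak disorder

From now on, $c$, $C$ and the constants in $O(\cdot)$ are absolute. The substitution

$$G(\tau)=s^{-1/4}\mathcal G(s^{1/4}\tau),\qquad g=3\lambda s^{-5/4},\qquad d=\delta/\sqrt s$$

turns (4.1) into

$$\hat{\mathcal G}(\omega)=F(z(\omega)),\qquad z(\omega)=d+\omega^2+gP_{\mathcal G}(\omega).\tag{5.1}$$

**Lemma 4.** *For $0\le g\le g_0$ and $d\ge0$, equation (5.1) has a solution $\mathcal G_{g,d}$. Every even, nonnegative, integrable solution that is nonincreasing on $[0,\infty)$ equals it. Put $\gamma_1=\mathcal G(0)$, $\gamma_2=\int\mathcal G^2$ and $\ell=-\int F'(z(\omega))\frac{d\omega}{2\pi}$. Then:*

*(a) $|\partial_g^j\gamma_i|\le C$ for $j\le2$, and $|\partial_g^j\gamma_i(g,d)-\partial_g^j\gamma_i(g,0)|\le Cd^{1/4}$ for $j\le1$.*

*(b) For $d>0$, the $\gamma_i$ are smooth, and*

$$\partial_d\gamma_1=-\ell\,(1+O(g)),\qquad|\partial_d\gamma_2|\le C\ell,\qquad 0<\ell\le C(1+d)^{-3/2}\ln(2+1/d).$$

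The proof is in Appendix B. Let $0<\lambda\le\lambda_0$, with $\lambda_0$ a small absolute constant. Write $G_{s,\delta}$ for the corresponding solution of (4.1), and set

$$T(s,\delta)=G_{s,\delta}(0)=s^{-1/4}\gamma_1,\qquad A(s,\delta)=2\sqrt s+\delta+3\lambda\!\int\!G_{s,\delta}^2=\sqrt s\,(2+d+g\gamma_2).$$

Below, $T_s,T_\delta,A_s,A_\delta$ are partial derivatives evaluated at $s=1$. Define

$$\Phi(\delta)=1+6\lambda T_s,\qquad u_*(\delta)=\frac{6\lambda A_s}{\Phi(\delta)},\qquad\boxed{u_t=u_*(0).}\tag{5.2}$$

By scaling,

$$T_s=-\tfrac14\gamma_1-\tfrac54g\,\partial_g\gamma_1-\tfrac\delta2\partial_d\gamma_1,\qquad A_s=1-g\big[\tfrac34\gamma_2+\tfrac54g\,\partial_g\gamma_2+\tfrac\delta2\partial_d\gamma_2\big],$$

where the last terms are absent at $\delta=0$. Lemma 4 therefore gives

$$\Phi=1+O(\lambda),\quad|u_*(\delta)-u_t|\le C\lambda^2\min(1,\delta^{1/4}),\quad\ell\,|u_*(\delta)-u_t|\le C\lambda^2.\tag{5.3}$$

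At $g=d=0$ we have $F(\omega^2)=e^{-2\theta}$ for $\omega=2\sinh\theta\ge0$, so $\gamma_1=4/3\pi$ and $\gamma_2=8/15\pi$. Hence

$$u_t=6\lambda\Big(1+\frac{4\lambda}{5\pi}+O(\lambda^2)\Big).\tag{5.4}$$

Put $\Phi_0=\Phi(0)$ and $Z=1+\frac{3\lambda}2\int\tau^2G_{1,0}^2\,d\tau$. Appendix B also proves that

$$\ell\sim\frac{\ln(1/\delta)}{4\pi\sqrt Z},\qquad T_\delta\sim-\Phi_0\,\ell\qquad(s=1,\ \delta\to0).\tag{5.5}$$

**A reciprocity relation.** The following identity links the two sides of the transition. For $\delta>0$,

$$A_\delta=\frac1\Phi+u_*\,T_\delta .\tag{5.6}$$

To prove it, define the symmetric operator $\mathcal L$ by $\widehat{\mathcal L\varphi}=(\hat G^{-2}-s)\hat\varphi-6\lambda\widehat{G\varphi}$. Differentiating (4.9), with $a=A(s,\delta)$, gives

$$\widehat{\mathcal L\,\partial_\delta G}=-A_\delta,\qquad\widehat{\mathcal L\,\partial_sG}=\hat G-A_s .$$

Pair the first equation with $\partial_sG$ and the second with $\partial_\delta G$. The pairings converge absolutely, since both derivatives have integrable Fourier transforms. Symmetry gives

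$$-A_\delta T_s=\int G\,\partial_\delta G-A_sT_\delta .$$

Since $A_\delta=1+6\lambda\int G\,\partial_\delta G$, this is (5.6).

**Proposition 1.** *For $0<\lambda\le\lambda_0$, the solutions $(q,\delta,G_{s,\delta})$ of (4.1) and (4.3) form one curve, parametrized by $r\in(0,\infty)$. With $r_c=T(1,0)$, we have $q=0$ exactly when $r\le r_c$. Along the curve, $a=A(s,\delta)$ is a $C^1$ function of $r$, and*

$$a'(r)\le u_t,\quad\text{with equality only at }r=r_c .$$

*Proof.* On the paramagnetic branch $q=0$, the quantity $r=T(1,\delta)$ decreases strictly from $r_c$ to $0$ as $\delta$ goes from $0$ to $\infty$. By (5.6), (5.3) and Lemma 4(b),

$$a'(r)=u_*+\frac1{\Phi T_\delta}=u_t-\frac{1+O(\lambda)}\ell<u_t .$$

This tends to $u_t$ as $\delta\to0$.

On the glassy branch $q>0$, equation (4.3) says that $d=d_*(v)$. Hence

$$r=q+s^{-1/4}\gamma_1(g,d_*),\qquad a=2\mathcal S'(q)+3\lambda s^{-3/4}\gamma_2(g,d_*).$$

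Lemmas 1 and 4 give $d_*^{1/4}\le Cv$, $|g-3\lambda|\le Cv$, and

$$|\partial_d\gamma_i\;d_*'|\le C\sqrt{d_*}\,\ln(2+1/d_*)\le Cv .$$

Differentiating in $q$, with $ds/dq=6\lambda$, we obtain uniformly in $q>0$

$$\frac{dr}{dq}=\Phi_0+O(\lambda v),\qquad\frac{da}{dq}=u_t\Phi_0+(2\mathcal S''-6\lambda)+O(\lambda^2v).$$

Thus $r$ increases strictly from $r_c$ to $\infty$. By Lemma 1, for $\lambda_0$ small enough,

$$-C\lambda v\le\frac{da}{dq}-u_t\frac{dr}{dq}\le-c\lambda v.\tag{5.7}$$

So $a'(r)<u_t$ on this branch too, and $a'(r)\to u_t$ as $q\to0$. ∎

## 6 Phase diagram

Let $e_0(r)$ be the value of (4.4) along the curve of Proposition 1, and put

$$\mu_c=A(1,0)-uT(1,0)=2+\frac{8\lambda}{5\pi}-\frac{4u}{3\pi}+O(\lambda^2+\lambda u).$$

**Theorem 2.** *Let $0<\lambda\le\lambda_0$ and $u>0$. For every $\mu$,*

$$\boxed{\lim_{N\to\infty}e_N(\mu)=e(\mu)=\min_{r>0}\big[V(r)+e_0(r)\big],\qquad e_0'(r)=-\tfrac12a(r).}\tag{6.1}$$

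*(i) If $u\ge u_t$, then $e$ is $C^1$. The order parameter $q$ is continuous, and it is positive exactly for $\mu<\mu_c$. For $u>u_t$,*

$$q\sim\frac{\mu_c-\mu}{\Phi_0(u-u_t)}\quad(\mu\uparrow\mu_c),\qquad\delta\ln\frac1\delta\sim\frac{4\pi\sqrt Z\,(\mu-\mu_c)}{\Phi_0(u-u_t)}\quad(\mu\downarrow\mu_c).$$

*For $u=u_t$, these laws are replaced by $q\asymp(\mu_c-\mu)^{1/2}$ and $\delta\sim\Phi_0(\mu-\mu_c)$.*

*(ii) If $u<u_t$, then $e'$ jumps at some $\mu_1$. There the system passes discontinuously from a paramagnet with $\delta>0$ to a glass with $q>0$.*

*Proof.* The function $a(r)-ur$ tends to $+\infty$ as $r\to0$, since $a\ge\delta$. It tends to $-\infty$ as $r\to\infty$, since $a=O(\sqrt r)$ there.

Suppose first that $u\ge u_t$. By Proposition 1, the equation $\mu=a(r)-ur$ has a unique solution $r(\mu)$, continuous in $\mu$. By Theorem 1, every subsequential limit of $e_N$ equals $V+e_0$ at $r(\mu)$, so $e_N$ converges. The supergradient $r(\mu)/2$ is continuous, so $e$ is $C^1$ and $e'=r/2$. Differentiating $e_0=e-V$ along the curve gives $e_0'=-a/2$. Thus $V+e_0$ is convex in $r$, and (6.1) holds.

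Now let $u<u_t$. By Theorem 1, every subsequential limit is at least the minimum in (6.1). For the reverse inequality, let $t$ be a minimizer, so that $a(t)=\mu+ut$. Put $b=(u_t-u)/4$. Since $-br^2\le-2btr+bt^2$, we have the operator inequality

$$H(\mu,u)\le H(\mu-4bt,\,u_t)+Nbt^2 .$$

Here $\mu-4bt=a(t)-u_tt$. By the first case, the limiting energy of the right side is $V(t)+e_0(t)$. This proves (6.1).

For (ii), note that $(V+e_0)''=(u-a')/2$ is negative on an interval around $r_c$ that does not depend on $\mu$. This interval never contains a minimizer. Minimizers move monotonically from $\infty$ to $0$ as $\mu$ increases, and limits of minimizers are minimizers. So at some $\mu_1$ there are minimizers on both sides of the interval. This gives the jump.

For the asymptotics in (i), integrate (5.7) on the glassy side. On the paramagnetic side, (5.6) gives

$$\frac{d\mu}{d\delta}=\frac1\Phi+(u-u_*)\,|T_\delta|,\tag{6.2}$$

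which we integrate using (5.3) and (5.5). ∎

**Remark.** *Restoring $\sigma$, the tricritical condition (5.2) reads $u=6\lambda\,\partial\mu_c/\partial(\sigma^2)$. A frozen background of squared length $Nq$ raises the mass by $uq$. It also raises the variance of the matrix disorder by $6\lambda q$. The line $u_t$ is where these two effects cancel.*

First-order transitions persist at every strength of the disorder.

**Proposition 2.** *There is an absolute $c>0$ such that, for all $\lambda>0$ and $0<u\le c\min(\lambda,\sqrt\lambda)$, every subsequential limit $e$ has a discontinuous derivative.*

*Proof.* Put $\kappa=\min(\lambda,\sqrt\lambda)$ and suppose that $e$ is $C^1$. Then $r=2e'$ is continuous and nonincreasing. Since $\hat G\le F_s(\omega^2)$, we have $G(0)\le4/3\pi<\frac12$ and $\int G^2\le s^{-3/4}$. So whenever $r\ge1$, we have $q\geq r-\frac12$ and

$$\mu+ur=2\mathcal S'(q)+3\lambda\int G^2 .$$

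This forces $r<1$ for large $\mu$. Also $r\to\infty$ as $\mu\to-\infty$, because $\mu+ur>0$. Hence $r$ takes every value in $[1,\infty)$.

At $r=1$, Lemma 1 gives $\mu\le2+C\kappa$. At $r=K>1$, it gives

$$\mu\ge2\sqrt{1+6\lambda(K-1)}-uK\ge2+2\kappa\big(\sqrt{6K-5}-1\big)-uK .$$

For a large absolute $K$ and $u\le\kappa/K$, the second value of $\mu$ exceeds the first. This contradicts the monotonicity of $r$. ∎

## 7 Nonperturbative RG flow

We use the effective mass $k=\sqrt\delta$ as the infrared scale, as in a Callan–Symanzik scheme, and follow the paramagnetic branch.

The quartic coupling at scale $k$ is defined as the response of the squared mass to a static background of squared length $Nq$. That is, we keep (4.1) and (4.2), treat $q$ as an external parameter, and put

$$u_4(k)=\frac{\partial\delta}{\partial q}\Big|_{q=0,\ \mu\text{ fixed}} .$$

For $\lambda=0$ this is the usual large-$N$ four-point vertex at zero momentum.

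**Theorem 3.** *Let $0<\lambda\le\lambda_0$ and $u>0$. With all quantities evaluated at $\delta=k^2$,*

$$\boxed{u_4(k)=\frac{u_R(k)}{1+u_R(k)\Pi(k)},\qquad u_R=\Phi^2\,(u-u_*),\qquad\Pi=\frac{|T_\delta|}\Phi.}\tag{7.1}$$

*As $k\to0$, $u_R\to\Phi_0^2(u-u_t)$ and $\Pi\sim\ln(1/k)/(2\pi\sqrt Z)$.*

*The coupling $u_4$ is singular at some $k>0$ if and only if $u<u_t$, that is, if and only if the transition is first order. As $u\uparrow u_t$, every singular scale satisfies*

$$\ln\frac1k\sim\frac{2\pi\sqrt Z}{\Phi_0^2\,(u_t-u)} .$$

*Proof.* Differentiating $\mu+u\,(q+T(s,\delta))=A(s,\delta)$ at $q=0$ gives

$$\Phi\,(u-u_*)=(A_\delta-uT_\delta)\,u_4 .$$

With (5.6), this is (7.1). The limits follow from (5.3) and (5.5).

The denominator in (7.1) equals

$$1+\Phi\,(u-u_t)\,|T_\delta|+\Phi\,(u_t-u_*)\,|T_\delta| .$$

By (5.3), the last term is $O(\lambda^2)$ uniformly in $k$, and it vanishes as $k\to0$. For $u\ge u_t$ the denominator is therefore at least $\frac12$.

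For $u<u_t$ the denominator tends to $1$ as $k\to\infty$ and to $-\infty$ as $k\to0$, so it has a zero. At a zero, $u_R\ne0$, so $u_4$ is singular. Also $(u_t-u)|T_\delta|\ge c$ there. As $u\uparrow u_t$ this forces $k\to0$, and (5.5) gives the last assertion. ∎

For $u>u_t$, equation (7.1) gives $u_4\sim2\pi\sqrt Z/\ln(1/k)$. This is the infrared behavior of the one-loop flow $k\,\partial_ku_4=u_4^2/(2\pi\sqrt Z)$. To all orders, the tensor disorder changes this asymptotic flow only through the field strength $Z$ and the effective initial value $\Phi_0^2(u-u_t)$.

The leading term of $u_t$ is $6\lambda\int\rho(p^2)\,dp^2/p^2$. It is the zero-frequency loop on the non-local sextic vertex, which also feeds the quartic $\beta$-function of [4]. Formula (5.2) includes all its higher-order corrections.

## 8 Conclusion and outlooks

For $\lambda\le\lambda_0\sigma^{5/2}$, we have determined the zero-temperature phase diagram of the quantum $(2+3)$-spin glass from its Hamiltonian. The transition is first order exactly when

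$$u<u_t=\frac{6\lambda}\sigma\Big(1+\frac{4\lambda}{5\pi\sigma^{5/2}}+\cdots\Big),$$

and the same condition characterizes the finite-scale singularities of the exact running coupling. This proves a precise form of the link proposed in [4]. It also shows that, at fixed $u$, sufficiently weak tensor disorder leaves the transition continuous.

Several questions remain open. We have not computed $\lambda_0$. Beyond it, Theorem 1 and Proposition 2 still hold, but we do not know which solution of the closed equations is selected. Our flow uses the mass as its scale, so it does not decide whether each singularity of the truncated Litim flows in [4–6] is physical. The phase diagrams at positive temperature and for $p>3$ are also left open.

## Appendix A: Proof of Lemma 1

Put $\varphi=\psi/\sqrt s$ in (2.2). Then

$$\mathcal S=\tfrac12q\sqrt s\,\inf_\psi\int_0^1\big[(1-v+vt)\psi+1/\psi\big]dt .$$

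On positive affine functions this integral has a positive definite Hessian and diverges at the boundary. So it has a unique affine minimizer $\psi_v$, smooth in $v\in[0,1]$. This minimizer is nonincreasing, since otherwise the reflection $t\mapsto1-t$ would not increase the integral.

Stationarity says that $w(t)=1-v+vt-\psi_v(t)^{-2}$ is orthogonal to affine functions. For $v>0$, $\psi_v$ is not constant, so $w$ is strictly concave. Hence $w$ has two interior zeros and signs $(-,+,-)$.

Let $\psi$ be concave, and let $l$ be the affine function that agrees with $\psi$ at these zeros. Then $\psi-l$ has the same sign pattern, so

$$\int_0^1 w\,(\psi-\psi_v)=\int_0^1 w\,(\psi-l)\ge0 .$$

By convexity, $\psi_v$ is the minimizer among all concave functions. For $v=0$ the minimizer is $\psi_0=1$.

Equivalently, $\mathcal S(q)$ is the minimum of $\frac12\int_0^q(\xi''l+1/l)$ over positive affine $l$. The envelope theorem gives $2\mathcal S'=\sqrt s\,(\chi+1/\chi)$ with $\chi=\psi_v(1)$. Thus $d_*=(1-\chi)^2/\chi$.

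For $v>0$ we have $w(1)<0$, so $\chi<1$ and $d_*>0$. The function $1+v(1-t)/2$ satisfies the stationarity equations up to $O(v^2)$, so $\chi=1+O(v^2)$. This proves the bounds on $d_*$ and $d_*'$. Differentiating $\sqrt s\,(2+d_*)$ gives $6\lambda-2\mathcal S''\le C\lambda v$.

For the remaining bound, write $\mathcal S=q\,\Gamma(y)$ with $y=6\lambda q$. Optimizing (2.2) over multiples of $\varphi$ gives

$$\Gamma(y)^2=\inf_\varphi\int_0^1(1+yt)\varphi\,dt\int_0^1\frac{dt}\varphi .$$

Both $\Gamma$ and $\Gamma^2$ are infima of affine functions of $y$, hence concave, and $(\Gamma^2)'(0)=\frac12$. Therefore

$$2\mathcal S''=12\lambda\,(2\Gamma'+y\Gamma'')\le12\lambda\,(\Gamma^2)'/\Gamma\le6\lambda/\Gamma .$$

Finally, $\Gamma\ge\int_0^1\sqrt{1+yt}\,dt$, so $1/\Gamma\le1-cv$. ∎

## Appendix B: Proof of Lemma 4 and of (5.5)

We write $G$ for $\mathcal G$ and assume $g\le1$. The definition of $F$ gives, for $j\ge1$ and $z'\ge z$,

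$$|F^{(j)}(z)|\le C_j\,z^{1/2-j}(1+z)^{-3/2},\qquad0\le F(z)-F(z')\le\sqrt{z'-z}.\tag{B.1}$$

Let $X$ be the space of even functions with norm $\|G\|_X=\|(1+|\tau|)G\|_2+\|\hat G\|_1$.

**A priori bound.** Let $G$ be a nonnegative, nonincreasing, integrable solution. From $\hat G\le F(\omega^2)\le1$ we get $\|\hat G\|_1\le C$ and $G\le C(1+|\tau|)^{-1}$.

Suppose that $G\le C(1+|\tau|)^{-\alpha}$ with $1\le\alpha<3/2$. Then $P_G(\omega)\le C|\omega|^{2\alpha-1}$ for $|\omega|\le1$. For $\tau\ge1$, monotonicity and (B.1) give

$$c\,\tau G(\tau)\le\hat G(0)-\hat G(1/\tau)\le\big(\tau^{-2}+gP_G(1/\tau)\big)^{1/2}\le C\tau^{1/2-\alpha}.$$

So the decay exponent improves by $\frac12$. Applying this with $\alpha=1$ and then $\alpha=5/4$ gives $G\le C(1+|\tau|)^{-7/4}$. Hence $\|G\|_X\le C$.

**Contraction.** Give $C^1$ functions on $(0,\infty)$ the norm $\|M\|=\sup|M|+\sup|\omega M'|$. The quadratic map $G\mapsto M_G=P_G/\omega^2$ satisfies $\|M_G\|\le C\|G\|_X^2$.

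For $\|M\|<\frac12$, let $\Psi_d(M)$ be the even function with Fourier transform $F(d+\omega^2(1+M))$. The $j$-th derivative of $\Psi_d$ acts in Fourier space by multiplication with $\Theta_j=\omega^{2j}F^{(j)}(d+\omega^2(1+M))$. By (B.1), uniformly in $d\ge0$,

$$|\Theta_0|\le\frac C{(1+\omega)^2},\qquad|\Theta_j|\le\frac{C_j\,\omega}{(1+\omega)^3}\ \ (j\ge1),\qquad|\Theta_j'|\le\frac{C_j}{(1+\omega)^3}\ \ (j\ge0).$$

Thus $\Psi_d$ is a smooth map into $X$, with derivatives bounded uniformly in $d$. It is jointly smooth in $(d,M)$ for $d>0$.

When $d$ is replaced by $0$, the changes in $\Theta_j$ $(j\ge1)$ and $\Theta_j'$ obey the same bounds multiplied by $C\min(1,d/\omega^2)$. The change in $\Theta_0$ is at most $C\min(\sqrt d,d\omega^{-4})$. So $\Psi_d-\Psi_0$ and its derivatives are $O(d^{1/4})$ in norm.

Equation (5.1) reads $G=\Psi_d(gM_G)$. For $g\le g_0$ this is a contraction on a fixed ball of $X$, which we take large enough to contain the a priori bound. This proves existence and uniqueness. Differentiating the fixed-point equation in $g$ proves (a).

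For $s$ near $1$, equation (4.1) reads

$$G=s^{-1/2}\,\Psi_{\delta/\sqrt s}\big(s^{-1/2}(1+3\lambda M_G)-1\big).$$

So $G_{s,\delta}$ is also differentiable in $s$ with values in $X$, including at $\delta=0$.

**Derivative in $d$.** For $d>0$,

$$\partial_dG=h+\mathcal K_d\,\partial_dG,\qquad\hat h=F'(z(\omega)),\qquad\widehat{\mathcal K_d\varphi}=2g\,\hat h\int(1-\cos\omega\tau)\,G\varphi\,d\tau .$$

By Cauchy–Schwarz, the last integral is at most $C|\omega|^{1/2}\|\varphi\|_\infty$. Also $|\hat h|\le C|\omega|^{-1}(1+|\omega|)^{-3}$. Hence $\mathcal K_d$ has norm at most $Cg$ on $L^\infty$, for all $d\ge0$.

Since $\hat h<0$, we have $\|h\|_\infty=-h(0)=\ell$. The Neumann series and (B.1) now give (b).

**The limit $\delta\to0$ at $s=1$.** Since $G_{1,\delta}\to G_{1,0}$ in $X$, we have $z(\omega)=\delta+(Z+o(1))\omega^2$ as $\delta,\omega\to0$. Together with $F'(z)\sim-1/(2\sqrt z)$, this gives the asymptotics of $\ell$ in (5.5).

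For fixed $\tau$, the difference $h(\tau)-h(0)$ stays bounded. So $-h/\ell\to1$ pointwise and boundedly. Dominated convergence in each term of the Neumann series gives

$$-T_\delta/\ell\to\big[(1-\mathcal K_0)^{-1}1\big](0).$$

Differentiating (4.1) in $s$ at $\delta=0$, and using $\hat G(0)=s^{-1/2}$, gives

$$\widehat{\partial_sG}=\hat h\int(1-\cos\omega\tau)\,G\,(1+6\lambda\,\partial_sG)\,d\tau .$$

Thus $\varphi=1+6\lambda\,\partial_sG$ solves $\varphi=1+\mathcal K_0\varphi$. The limit above is therefore $\varphi(0)=\Phi_0$, which completes the proof of (5.5). ∎
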